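\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Frieze subrings of Lipschitz quaternion rings via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen have determined, for all integers $a,b<0$, the
subring of the Lipschitz quaternion ring $(a,b)_{\Z}$ generated by the entries
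of non-commutative friezes. Their proof depends on a presentation of the group
$\mathrm{GE}_2$ over a quaternion order. We give a short elementary proof which
treats all $a,b$ at once. It rests on the following fact about a frieze with
boundary entries $1$ and all entries of norm at least $1$ over a normed division
ring: if the frieze is not contained in a given division subring, then some
quiddity entry lies outside this subring but at distance less than $2$ from it.
\end{abstract}

\maketitle

\section{Introduction}

The theory of frieze patterns begins with Coxeter \cite{Cox71} and with the
theorem of Conway and Coxeter \cite{CC73} that triangulated polygons parametrize
the friezes of positive integers. For a larger ring one may ask which of its
elements are needed to write down all friezes with non-zero entries. Cuntz, Holm
and Pagano \cite{CHP24} call the ring generated by these elements the frieze
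subring. They show that for the ring of integers of an imaginary quadratic field
it is just $\Z$, with five exceptions.

The non-commutative polygons of Berenstein and Retakh \cite{BR18} give rise to
friezes over division rings, see \cite{CHJ24}. In \cite{CHJ26}, Cuntz, Holm and
J{\o}rgensen study these over the Lipschitz subring
$(a,b)_{\Z}=\Z+\Z\ii+\Z\jj+\Z\kk$ of the rational quaternion algebra with
$\ii^2=a$ and $\jj^2=b$. Their paper culminates in the following description of
the frieze subring $(a,b)_{\Z}^{\circ}$, and our purpose is to give a simple
proof of it.
\medskip

\noindent
{\bf Theorem \ref{thm:main}} (\cite[Theorem 6.6]{CHJ26}).
{\em For all negative integers $a$ and $b$,
$$(a,b)_{\Z}^{\circ}=\begin{cases}
\Z & \text{if $a\le -4$ and $b\le -4$},\\
\Z[\ii] & \text{if $a\ge -3$ and $b\le -4$},\\
\Z[\jj] & \text{if $a\le -4$ and $b\ge -3$},\\
(a,b)_{\Z} & \text{if $a\ge -3$ and $b\ge -3$}.
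\end{cases}$$}

The inclusion $\supseteq$ comes from three small examples, so the problem is to
prove $\subseteq$. In \cite{CHJ26} the first case is handled by an induction
which removes quiddity entries $\pm1$ and corrects the resulting signs. The two
mixed cases need a different argument, which the authors attribute to ChatGPT.
It uses the presentation of $\mathrm{GE}_2((a,b)_{\Z})$ from
\cite[Proposition 3.1]{BJJKT} to deform a quiddity cycle in a one-parameter
family, reconstructs friezes from the deformed cycles by means of continuants,
and reaches a contradiction with an upper bound for quiddity entries. We replace
all these steps by one statement.
\medskip

\noindent
{\bf Theorem \ref{thm:max}.}
{\em Let $K$ be a division subring of a normed division ring $D$. Let
$\mathcal{C}$ be a frieze over $D$ with boundary entries $1$, all of whose
entries have norm at least $1$. If some entry of $\mathcal{C}$ is not in $K$,
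then there are a quiddity entry $q\notin K$ and an element $x\in K$ with
$\nm{q-x}<2$.}
\medskip

Theorem \ref{thm:main} follows by taking for $K$ the $\Q$-span of the ring on
its right hand side, because every element of $(a,b)_{\Z}\setminus K$ has
distance at least $2$ from $K$. To prove Theorem \ref{thm:max} we view a
quiddity entry as the angle at a vertex of the polygon, and cut this angle into
four pieces. The two outer pieces lie in $K$. If the vertex is chosen so as to
maximize a certain norm, then the sum of the two inner pieces has norm less
than $2$.

Non-commutative angles and their additivity are due to Berenstein and Retakh
\cite{BR18}, following Penner's $h$-lengths in the commutative case.
Theorem \ref{thm:max} is a relative version of the known fact that every frieze
with boundary entries $1$ has quiddity entries of norm less than $2$, see
\cite[Corollary 3.3]{CH19} and \cite[Corollary 4.10]{CHJ26}. The growth estimate
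behind that fact is classical for continued fractions and also occurs in Cohn's
work \cite{Cohn66}. That all elements of norm less than $2$ lie in the expected
subring is already used in \cite{CHJ26}. For imaginary quadratic fields there is
a geometric proof of the theorem of \cite{CHP24} in \cite{FKST25}, based on
Stange's work \cite{St18} on Schmidt arrangements. What is new here is the
maximum principle relative to $K$.

The other main results of \cite{CHJ26} are the upper bound for quiddity entries
and the finiteness statement derived from it. We do not need them, but they take
only a few lines in the language of angles and are included as
Theorem \ref{thm:bound} and Corollary \ref{cor:finite}. Apart from the standard
facts on quaternions in Section \ref{sec:normed}, the paper is self-contained.

\section{Norms and quaternion algebras}\label{sec:normed}

\begin{Definition}
A {\em normed division ring} is a division ring $D$ with a map
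$\nm{\cdot}:D\to\mathbb{R}_{\ge0}$ which vanishes only at $0$ and satisfies
$\nm{xy}=\nm{x}\,\nm{y}$ and $\nm{x+y}\le\nm{x}+\nm{y}$ for all $x,y\in D$.
\end{Definition}

\begin{Example}
Let $a,b$ be negative integers. The quaternion algebra $(a,b)_{\Q}$ has the
$\Q$-basis $1,\ii,\jj,\kk$, with $\ii^2=a$, $\jj^2=b$ and $\ii\jj=-\jj\ii=\kk$.
It is a subring of Hamilton's quaternions in a natural way, and it is a normed
division ring for the Euclidean norm
\begin{equation}\label{eq:norm}
\nm{\alpha+\beta\ii+\gamma\jj+\delta\kk}^2
=\alpha^2+|a|\beta^2+|b|\gamma^2+|ab|\delta^2,
\end{equation}
see \cite{Voight}. The elements with integer coordinates form the {\em Lipschitz
subring} $(a,b)_{\Z}$. By \eqref{eq:norm}, its non-zero elements have norm at
least $1$.
\end{Example}

\section{Non-commutative friezes and their angles}

Let $D$ be a division ring and $m\ge3$. We number the vertices of an $m$-gon
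consecutively by integers, read modulo $m$.

\begin{Definition}[\cite{BR18}, \cite{CHJ24}]\label{def:frieze}
A {\em (non-commutative) frieze} of height $m-3$ is a family
$\mathcal{C}=(c_{r,s})$ of non-zero elements of $D$, indexed by the ordered
pairs of distinct vertices, which satisfies the {\em triangle relations}
\begin{equation}\label{eq:triangle}
c_{s,r}c_{t,r}^{-1}c_{t,s}=c_{s,t}c_{r,t}^{-1}c_{r,s}
\qquad\text{for distinct vertices $r,s,t$,}
\end{equation}
and the {\em exchange relations}
\begin{equation}\label{eq:exchange}
c_{r,t}=c_{r,u}c_{s,u}^{-1}c_{s,t}+c_{r,s}c_{u,s}^{-1}c_{u,t}
\qquad\text{for crossing diagonals $(r,t)$ and $(s,u)$.}
\end{equation}
The $c_{s,s\pm1}$ are the {\em boundary entries}, and the $c_{s\mp1,s\pm1}$ are
the {\em quiddity entries}. We call $\mathcal{C}$ a frieze {\em over} a subset
$R\subseteq D$ if all its entries lie in $R$; inverses are always taken in $D$.
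We also put $c_{r,r}=0$, but do not count this as an entry.
\end{Definition}

\begin{Remark}\label{rem:local}
In \cite{CHJ24} and \cite{CHJ26} only the {\em local} relations are imposed,
namely \eqref{eq:triangle} for $\{r,t\}=\{s-1,s+1\}$, and \eqref{eq:exchange}
for the four directed diagonals of each quadrangle with vertices $r,r+1,t,t+1$.
By \cite[Theorem 7.1]{CHJ24} these imply all the others, so the two definitions
agree. For completeness we prove this in the Appendix.
\end{Remark}

For vertices $r,t$ different from $s$, the {\em angle} at $s$ between $r$ and
$t$ is
$$T_s^{r,t}=c_{r,s}^{-1}\,c_{r,t}\,c_{s,t}^{-1}.$$
The frieze relations say that angles are symmetric and additive.

\begin{Lemma}[Berenstein, Retakh \cite{BR18}]\label{lem:angles}
In every frieze we have, for $s<r\le u\le t<s+m$,
$$T_s^{r,t}=T_s^{t,r}\qquad\text{and}\qquad T_s^{r,t}=T_s^{r,u}+T_s^{u,t}.$$
\end{Lemma}

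\begin{proof}
Since $T_s^{r,r}=0$, each formula is trivial if two of the vertices in it
coincide. Otherwise, the first one is obtained by inverting \eqref{eq:triangle},
and the second one by multiplying \eqref{eq:exchange} by $c_{r,s}^{-1}$ on the
left and by $c_{s,t}^{-1}$ on the right.
\end{proof}

Suppose now that all boundary entries are $1$. Then the two quiddity entries at
$s$ coincide, and they are equal to the full angle at $s$:
$$q_s:=c_{s-1,s+1}=c_{s+1,s-1}=T_s^{s+1,s-1}.$$
For every vertex $r\neq s$, Lemma \ref{lem:angles} gives
$q_s=T_s^{r,s-1}+T_s^{r,s+1}$. This is the usual recurrence
\begin{equation}\label{eq:rec}
c_{r,s-1}+c_{r,s+1}=c_{r,s}\,q_s .
\end{equation}

\begin{Lemma}\label{lem:interval}
Consider a frieze with boundary entries $1$, a subring $K\subseteq D$, and
integers $r<t<r+m$. If $q_s\in K$ for all $r<s<t$, then $c_{u,v}\in K$ for all
$r\le u,v\le t$.
\end{Lemma}

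\begin{proof}
Fix $u$. Starting from $c_{u,u}=0$ and $c_{u,u\pm1}=1$, we compute $c_{u,v}$ by
\eqref{eq:rec}, moving upwards to $v=t$ and downwards to $v=r$. Only the $q_s$
with $r<s<t$ are used.
\end{proof}

\section{Quiddity entries over normed division rings}

We come to the maximum principle, which is the heart of the paper.

\begin{Theorem}\label{thm:max}
Let $K$ be a division subring of a normed division ring $D$. Let $\mathcal{C}$
be a frieze over $D$ with boundary entries $1$, all of whose entries have norm
at least $1$. If some entry of $\mathcal{C}$ is not in $K$, then there are a
quiddity entry $q_s\notin K$ and an element $x\in K$ with $\nm{q_s-x}<2$.
\end{Theorem}

\begin{proof}
The set $B=\{s\mid 0<s<m,\ q_s\notin K\}$ is non-empty, by
Lemma \ref{lem:interval} for the interval $[0,m-1]$. Choose $s\in B$ with
$\nm{c_{0,s}}$ maximal, and take the smallest such $s$. Let $r<s<t$ be the two
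neighbours of $s$ in $B\cup\{0,m\}$. Since $c_{0,0}=c_{0,m}=0\ne c_{0,s}$, our
choice gives
\begin{equation}\label{eq:choice}
\nm{c_{0,r}}<\nm{c_{0,s}}\qquad\text{and}\qquad\nm{c_{0,t}}\le\nm{c_{0,s}}.
\end{equation}
We cut the angle at $s$ along the diagonals to $t$, $0$ and $r$. As
$s+1\le t\le m\le r+m\le s-1+m$, Lemma \ref{lem:angles} yields
$$q_s=T_s^{s+1,t}+T_s^{0,t}+T_s^{0,r}+T_s^{s-1,r}.$$
Let $x$ be the sum of the two outer terms, that is,
$$x=c_{s+1,t}\,c_{s,t}^{-1}+c_{s-1,r}\,c_{s,r}^{-1}.$$
No element of $B$ lies strictly between $s$ and $t$, or strictly between $r$ and
$s$. Hence $x\in K$, by Lemma \ref{lem:interval} for the intervals $[s,t]$ and
$[r,s]$. The two inner terms are $c_{0,s}^{-1}c_{0,t}c_{s,t}^{-1}$ and
$c_{0,s}^{-1}c_{0,r}c_{s,r}^{-1}$, so \eqref{eq:choice} shows that
\begin{equation}\label{eq:estimate}
\nm{q_s-x}<\frac{1}{\nm{c_{s,t}}}+\frac{1}{\nm{c_{s,r}}}\le2 .
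\end{equation}
This proves the theorem.
\end{proof}

The next two results are not used in the proof of Theorem \ref{thm:main}. The
first is a slightly sharper form of \cite[Theorem 4.1]{CHJ26}, and for $P=1$ it
gives the bound known over $\mathbb{C}$ from \cite[Theorem 3.6]{CH19}. The idea
of the proof is that of \cite{CHJ26}: the telescoping sum computed there is the
decomposition of an angle into a fan, which appears in \cite{BR18}.

\begin{Theorem}\label{thm:bound}
Consider a frieze of height $n\ge1$ over a normed division ring, with arbitrary
boundary entries. Suppose that all entries have norm at least $M>0$, and that
all boundary entries have norm at most $P$. Then every quiddity entry has norm
at most
$$\frac{P^2\,(2M+(n-1)P)}{M^2}\le\frac{P^2\,(M+nP)}{M^2}.$$
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:angles}, $T_s^{s+1,s-1}$ is the sum of the angles
$T_s^{u,u+1}$ for $s+1\le u\le s+n+1$. Thus
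$$c_{s+1,s-1}=\sum_{u=s+1}^{s+n+1}
c_{s+1,s}\,c_{u,s}^{-1}\,c_{u,u+1}\,c_{s,u+1}^{-1}\,c_{s,s-1}.$$
Each of the $n+1$ terms has norm at most $P^3/M^2$. In the first and the last
term two factors cancel, so these have norm at most $P^2/M$. This gives the
first bound, which is at most the second since $M\le P$. For $c_{s-1,s+1}$,
reverse the numbering of the vertices.
\end{proof}

\begin{Corollary}[{\cite[Corollary 4.4]{CHJ26}}]\label{cor:finite}
Let $R$ be a subset of a normed division ring which has only finitely many
elements below any given norm. Then the number of friezes over $R$ with boundary
entries $1$ is finite in each height.
\end{Corollary}

\begin{proof}
The norms of the non-zero elements of $R$ have a positive lower bound $M$. So
Theorem \ref{thm:bound} leaves finitely many choices for the $q_s$, and these
determine the frieze by \eqref{eq:rec}.
\end{proof}

\section{Frieze subrings of Lipschitz quaternion rings}

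\begin{Definition}[\cite{CHJ26}]
Take all friezes over $(a,b)_{\Z}$ with boundary entries $1$. Their entries
generate a subring $(a,b)_{\Z}^{\circ}$ of $(a,b)_{\Z}$, the {\em frieze
subring}.
\end{Definition}

\begin{Example}[{\cite[Example 3.8]{CHJ26}}]\label{ex:small}
Suppose that the $c_{r,t}$ commute with each other, that $c_{r,t}=c_{t,r}$, and
that the boundary entries are $1$. Then the triangle relations hold, and the
local exchange relations become
$$c_{r,t}\,c_{r+1,t+1}-c_{r,t+1}\,c_{r+1,t}=1.$$
For $m=4$ this says $c_{0,2}c_{1,3}=2$. So we get a frieze with $c_{0,2}=\ii$ by
taking $c_{1,3}=-2\ii$ if $a=-1$, and $c_{1,3}=-\ii$ if $a=-2$. If $a=-3$, take
$m=6$ with $c_{r,r+2}=(-1)^r\ii$ and $c_{r,r+3}=2$. Here the relations read
$3-2=1$ and $4-3=1$.

Hence $\ii$ is an entry of a frieze over $(a,b)_{\Z}$ with boundary entries $1$
whenever $a\ge-3$. The same holds for $\jj$ whenever $b\ge-3$.
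\end{Example}

\begin{Theorem}\label{thm:main}
For all negative integers $a$ and $b$,
$$(a,b)_{\Z}^{\circ}=\begin{cases}
\Z & \text{if $a\le -4$ and $b\le -4$},\\
\Z[\ii] & \text{if $a\ge -3$ and $b\le -4$},\\
\Z[\jj] & \text{if $a\le -4$ and $b\ge -3$},\\
(a,b)_{\Z} & \text{if $a\ge -3$ and $b\ge -3$}.
\end{cases}$$
\end{Theorem}

\begin{proof}
Let $S$ be the ring on the right hand side. It is generated by $1$, by $\ii$ if
$a\ge-3$, and by $\jj$ if $b\ge-3$. So $S\subseteq(a,b)_{\Z}^{\circ}$ by
Example \ref{ex:small}.

For the converse let $K$ be the $\Q$-span of $S$. This is one of the division
rings $\Q$, $\Q(\ii)$, $\Q(\jj)$, $(a,b)_{\Q}$, and $K\cap(a,b)_{\Z}=S$. In each
case $K$ is spanned by some of the basis vectors $1,\ii,\jj,\kk$, and by
\eqref{eq:norm} the omitted ones have norm at least $2$. Any
$q\in(a,b)_{\Z}\setminus K$ has a non-zero integer coordinate at an omitted
basis vector, and subtracting an element of $K$ does not change this coordinate.
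Therefore \eqref{eq:norm} gives
$$\nm{q-x}\ge2\qquad\text{for all $q\in(a,b)_{\Z}\setminus K$ and $x\in K$.}$$
Since non-zero elements of $(a,b)_{\Z}$ have norm at least $1$,
Theorem \ref{thm:max} shows that every frieze over $(a,b)_{\Z}$ with boundary
entries $1$ has all its entries in $K$, and hence in $S$.
\end{proof}

\begin{Remark}
The method is not tied to Lipschitz subrings. Let $\mathcal{O}$ be any order in
$(a,b)_{\Q}$, so that squared norms on $\mathcal{O}$ are integers, and let $K$
be the $\Q$-algebra generated by the elements of $\mathcal{O}$ of norm less than
$2$. Then every frieze over $\mathcal{O}$ with boundary entries $1$ has all its
entries in $K$.

Indeed, suppose not. Then $K$ is $\Q$ or an imaginary quadratic field, and we
take $r,s,t,x$ from the proof of Theorem \ref{thm:max}. It suffices to find
$y\in\mathcal{O}\cap K$ with $\nm{q_s-y}<2$, since then $q_s-y\in K$, contrary
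to $q_s\notin K$. If $c_{s,r}$ and $c_{s,t}$ both have norm $1$, they are units
of $\mathcal{O}$, and $y=x$ works. Otherwise \eqref{eq:estimate} gives
$\nm{q_s-x}<1+1/\sqrt2<\sqrt3$. Either $K=\Q$, or $\mathcal{O}\cap K$ contains a
lattice $\Z+\Z z$ with $z\notin\Q$ and $\nm{z}\le\sqrt3$. In both cases every
point of $K$ is within distance $\sqrt{1/4+3/4}=1$ of $\mathcal{O}\cap K$.
Choosing $y$ this close to the orthogonal projection of $q_s$ onto $K$, we get
$\nm{q_s-y}^2<3+1$.
\end{Remark}

\section{Appendix}

We prove the statement from \cite[Theorem 7.1]{CHJ24} quoted in
Remark \ref{rem:local}, which serves only to compare the two definitions of a
frieze. Assume that the non-zero elements $c_{r,t}$ satisfy the local relations.
The steps in the proof of Lemma \ref{lem:angles} are reversible, so it suffices
to show that the angles at each vertex are symmetric and additive. By rotation
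we need only consider the vertex $0$.

Each of the relations \eqref{eq:triangle} and \eqref{eq:exchange} is preserved
if all $c_{r,t}$ are replaced by $\lambda_rc_{r,t}\rho_t$, with non-zero
$\lambda_r,\rho_t\in D$. Take $\lambda_0=\rho_0=1$, and $\lambda_r=c_{r,0}^{-1}$,
$\rho_r=c_{0,r}^{-1}$ for $r\ne0$. After this replacement $c_{r,0}=c_{0,r}=1$,
and for $r,t\ne0$ the new $c_{r,t}$ is the original angle $T_0^{r,t}$. Putting
$z_t=c_{1,t}$, it is thus enough to prove that
\begin{equation}\label{eq:differences}
c_{r,t}=c_{t,r}=z_t-z_r\qquad\text{for $1\le r\le t\le m-1$.}
\end{equation}

The local triangle relation at the vertex $1$ gives $c_{1,2}=c_{2,1}$. For
$2\le t\le m-2$, three of the exchange relations of the quadrangle $0,1,t,t+1$
read
$$c_{1,t+1}=c_{1,t}+c_{t,t+1},\qquad c_{t+1,1}=c_{t,1}+c_{t+1,t},\qquad
1=c_{1,t+1}^{-1}c_{1,t}+c_{t+1,1}^{-1}c_{t+1,t}.$$
The last two imply $c_{1,t+1}^{-1}c_{1,t}=c_{t+1,1}^{-1}c_{t,1}$, so that
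$c_{1,t}=c_{t,1}$ for all $t$ by induction. The first two now give
$c_{t,t+1}=c_{t+1,t}=z_{t+1}-z_t$. Hence \eqref{eq:differences} holds if $r=1$
or $t-r\le1$.

The remaining pairs have the form $(r+1,t+1)$ with $2\le r+1<t\le m-2$, and we
use induction on the sum of the indices. Put $x=z_{r+1}-z_r$, $y=z_t-z_{r+1}$
and $w=z_{t+1}-z_t$. The exchange relations of the quadrangle $r,r+1,t,t+1$ give
\begin{align*}
c_{r+1,t+1}&=x(x+y)^{-1}w+y(x+y)^{-1}(x+y+w)=y+w,\\
c_{t+1,r+1}&=w(x+y)^{-1}x+(x+y+w)(x+y)^{-1}y=y+w.
\end{align*}
Since $y+w=z_{t+1}-z_{r+1}$, this proves \eqref{eq:differences}. \qed

\end{document}
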